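\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\cal E}}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\leaf}{\bullet}
\newcommand{\conv}{{\rm conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Monotone Polytopes with Few Symmetric Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the smallest number of symmetric lattice points that a $d$-dimensional monotone
polytope can have. The best known examples, due to Crespo, Pelayo and Santos, have about
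$9^{d/3} \approx 2.08^d$ such points and are optimal for $d \leq 7$. We show that they are not optimal
for $d = 8, 9$ and $d \geq 11$, and not even of the right exponential order: there are monotone
polytopes with $O(2.06^d)$ symmetric lattice points. Our polytopes are indexed by rooted trees,
and we prove that each of them has at least $3 \cdot 2^{d-1}$ symmetric lattice points.
\end{abstract}

\section*{Introduction}

Monotone polytopes, i.e., smooth reflexive polytopes, are the anticanonical polytopes of
nonsingular toric Fano varieties. A lattice point of a monotone polytope $P$ is called symmetric,
or an Ewald point, if its negative also lies in $P$. These points are the subject of a conjecture of
Ewald \cite{Ewa88}, which predicts that they always contain a lattice basis.
\O bro verified this up to dimension seven \cite{Obr07}. McDuff showed in \cite{McD11} that the same points
govern the displacement of Lagrangian toric fibres by probes.

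In view of Ewald's conjecture one would like to know how scarce symmetric points can be.
Let $e(d)$ be their minimal number among $d$-dimensional monotone polytopes.
The quantitative study of this number is due to Crespo, Pelayo and Santos \cite{CPS23}.
They computed
\[e(3) = 13, \quad e(4) = 27, \quad e(5) = 59, \quad e(6) = 117, \quad e(7) = 243,\]
and by iterating simplex bundles they obtained $e(d) \leq c_d$ for $d \geq 3$, where
\begin{equation}
c_3 = 13, \quad c_4 = 27, \quad c_5 = 59, \quad c_{d+3} = 9\, c_d.
\label{cd}
\end{equation}
As far as we know, this is the best upper bound in the literature. It is exact for $3 \leq d \leq 7$,
which raises the problem whether it is exact in general, or at least whether
$9^{1/3} = 2.0800\ldots$ is the growth rate of $e(d)$.

In this article we answer both questions negatively. We prove that $e(d) < c_d$ for $d = 8,9$
and all $d \geq 11$ (Thm.~\ref{low}), and that
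\[\lim_{d \to \infty} e(d)^{1/d} < 2.06\]
(Thm.~\ref{main}). We do not determine this limit, and we prove nothing about Ewald's conjecture itself.
Our lower bound (Thm.~\ref{lower}) applies only to the class of polytopes considered here. For that class it
locates the growth rate between $2$ and $2.06$.

The building blocks are not new. Towers of projective bundles were described combinatorially
by Batyrev \cite{Bat91}. Strongly twisted Fano towers were used by Debarre \cite{Deb01} to obtain large
anticanonical degrees, and in \cite{CPS23} to obtain the numbers $c_d$. What we add is to let the
tower branch along a tree, and to count symmetric points through congruences. Bundles with
three-dimensional fibres impose a condition modulo three, which makes a coordinate vanish on most
symmetric points. Bundles with two-dimensional fibres impose a condition modulo two, which is
particularly restrictive on such coordinates. The gain comes from combining the two.

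The paper is organised in six sections.

In section 1 we recall the definitions.

In sections 2 and 3 we develop the tools. Section 2 attaches a monotone polytope to a rooted tree
(Prop.~\ref{tree}), and section 3 counts its symmetric points (Prop.~\ref{count}).

In sections 4 and 5 we apply them, first in low dimensions (Thm.~\ref{low}) and then
asymptotically (Thm.~\ref{main}).

In section 6 we prove the lower bound for polytopes coming from trees (Thm.~\ref{lower}) and
conjecture that it holds in general (Conj.~\ref{conj}).

\section{Notation and basic definitions}

Let $M \cong \Z^d$ be a lattice, $N$ its dual lattice, and $M_\R := M \otimes_\Z \R$.

\begin{definition}{\rm
A $d$-dimensional polytope $P \subseteq M_\R$ is called {\em monotone}, if it can be written as
\[P = \{y \in M_\R \,:\, \pro{\eta_i}{y} \geq -1 \text{ for } i = 1, \ldots, m\}\]
with $\eta_1, \ldots, \eta_m \in N$, such that at every vertex of $P$ the $\eta_i$ for which equality holds
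form a $\Z$-basis of $N$.

The set of {\em symmetric lattice points} of $P$ is
\[\E(P) := P \cap (-P) \cap M.\]
We let $e(d)$ denote the minimum of $\card{\E(P)}$ over all $d$-dimensional monotone polytopes.}
\end{definition}

A monotone polytope has its vertices in $M$, and the origin belongs to $\E(P)$.
A point $y \in M$ is symmetric if and only if $\pro{\eta_i}{y} \in \{-1,0,1\}$ for all $i$.

Products of monotone polytopes are monotone, and $\E(P \times Q) = \E(P) \times \E(Q)$.
Hence $1 \leq e(d+d') \leq e(d)\, e(d')$, and Fekete's lemma gives:

\begin{lemma}
The limit $\lambda := \lim_{d \to \infty} e(d)^{1/d}$ exists.
\label{fekete}
\end{lemma}

\begin{definition}{\rm
By a {\em tree} we mean a finite rooted tree in which every node is either a leaf or has at least two children.
The root is denoted by $o$. For an inner node $v$ we let $C(v)$ be the set of its children and put
$k_v := \card{C(v)} - 1$. The number of leaves of a tree $T$ is denoted by $d(T)$, so
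\[d(T) = 1 + \sum_{v \text{ inner}} k_v.\]
We write $\leaf$ for the tree with a single node, and $[T_0, \ldots, T_k]$ for the tree whose root has
$k+1$ children carrying the subtrees $T_0, \ldots, T_k$.}
\end{definition}

\section{Polytopes associated to trees}

{\em Throughout the section $T$ is a tree and $d := d(T)$.}

\begin{definition}{\rm
Let $M_T$ be the lattice of all integer vectors $y = (y_v)$, indexed by the nodes of $T$, that satisfy
\begin{equation}
\sum_{w \in C(v)} y_w = k_v\, y_v \quad \text{ for all inner nodes } v.
\label{rel}
\end{equation}
We define
\[P_T := \{y \in (M_T)_\R \,:\, y_o \leq 1, \text{ and } y_v \geq -1 \text{ for all nodes } v\}.\]}
\end{definition}

\begin{proposition}
$P_T$ is a $d$-dimensional monotone polytope. Its symmetric lattice points are the solutions of
{\rm (\ref{rel})} with all $y_v \in \{-1,0,1\}$.
\label{tree}
\end{proposition}

\begin{proof}
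Introduce an extra index $*$ and put $y_* := -y_o$. Then $P_T$ is given by $y_j \geq -1$ for all indices $j$.
The indices are partitioned into {\em groups}, namely $\{*,o\}$ and the sets $C(v)$.

Delete one index from each group. There remain $1 + \sum_v k_v = d$ indices.
Any integer values at these indices extend uniquely to a point of $M_T$: going down the tree, the deleted
coordinate of each group is determined by an equation in which it has coefficient one.
So $M_T$ has rank $d$, and the remaining coordinates form a $\Z$-basis of the dual lattice.

In terms of $x_j := y_j + 1$ the equations read
\[x_* + x_o = 2, \qquad \sum_{w \in C(v)} x_w = 1 + k_v\, x_v,\]
and $P_T$ is given by $x_j \geq 0$. Going down the tree again we see that $P_T$ is bounded, and that at
each point of $P_T$ every group contains an index $j$ with $x_j > 0$.

The origin is an interior point, so $P_T$ has dimension $d$, and at a vertex at least $d$ of the $x_j$ vanish.
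Hence exactly one $x_j$ in each group is non-zero there. By the second paragraph the coordinates $y_j$ with
$x_j = 0$ form a $\Z$-basis. Thus $P_T$ is monotone. The last statement is now immediate.
\end{proof}

\begin{remark}{\rm
The toric Fano variety of $P_T$ is a tower of projective bundles, with fibres ${\mathbb P}^1$ and
${\mathbb P}^{k_v}$. The equations (\ref{rel}) are primitive relations of degree one in the sense of \cite{Bat91}.
We will not need this.}
\end{remark}

\section{Counting modulo two and three}

\begin{definition}{\rm
Let $a(T)$, respectively $b(T)$, be the number of $y \in \E(P_T)$ with $y_o = 0$, respectively $y_o = 1$. We put
\[F_T(X) := b(T)\, X^{-1} + a(T) + b(T)\, X\]
and
\[t(T) := F_T(1) = a(T) + 2 b(T), \qquad p(T) := F_T(-1) = t(T) - 4 b(T).\]}
\end{definition}

Since $\E(P_T)$ is centrally symmetric, $t(T) = \card{\E(P_T)}$. For the one-node tree we have
$a(\leaf) = b(\leaf) = 1$, $t(\leaf) = 3$ and $p(\leaf) = -1$.

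\begin{proposition}
Let $T = [T_0, \ldots, T_k]$, and write $a_i, b_i, t_i, p_i$ for the invariants of $T_i$.
\begin{enumerate}
\item $a(T)$ and $b(T)$ are the coefficients of $X^0$ and $X^k$ in $F_{T_0} \cdots F_{T_k}$. In particular
\[b(T) = \sum_{i=0}^k a_i \prod_{j \neq i} b_j.\]
\item If $k = 2$, then $t(T) = \frac{1}{2} (t_0 t_1 t_2 + p_0 p_1 p_2)$.
\item If $k = 3$, then $t(T) = \frac{1}{3} \bigl(t_0 t_1 t_2 t_3 + 2 \prod_{i=0}^3 (a_i - b_i)\bigr)$.
\end{enumerate}
\label{count}
\end{proposition}

\begin{proof}
1. By prop.~\ref{tree} a point of $\E(P_T)$ consists of a value $y_o \in \{-1,0,1\}$ and of one point of each
$\E(P_{T_i})$, subject only to the condition that the $k+1$ root values of these points add up to $k y_o$.
This is the first statement. The sum equals $k$ if and only if one summand is $0$ and all others are $1$.

2. and 3. The exponents in $F_{T_0} \cdots F_{T_k}$ lie between $-(k+1)$ and $k+1$. For $k \geq 2$ the only
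multiples of $k$ in this range are $0$ and $\pm k$. So $t(T)$ is the average of $F_{T_0} \cdots F_{T_k}$ over the
$k$-th roots of unity. It remains to note that $F_{T_i}(\zeta) = a_i - b_i$ for a primitive third root of unity $\zeta$.
\end{proof}

We will use these formulas when the last subtree is a leaf.

\begin{corollary}
For trees $T_0, T_1, T_2$ we have, in the notation above,
\begin{align}
t([T_0, T_1, \leaf]) &= \tfrac{1}{2} (3\, t_0 t_1 - p_0 p_1), \label{two}\\
t([T_0, T_1, T_2, \leaf]) &= t_0 t_1 t_2. \label{three}
\end{align}
In particular, passing from $T$ to $[T, \leaf, \leaf, \leaf]$ raises the dimension by three and multiplies the number
of symmetric points by nine.
\label{leafcor}
\end{corollary}

The minus sign in (\ref{two}) is the source of all improvements below. It pays to make $p_0$ and $p_1$ large,
i.e., to choose $T_0$ and $T_1$ such that the root coordinate vanishes on most symmetric points.
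By (\ref{three}) we may look for such trees among those whose inner nodes have four children, one of them a leaf,
since all of these have exactly $3 \cdot 9^{(d-1)/3}$ symmetric points.

\section{Results in low dimensions}

\begin{example}{\rm
Prop.~\ref{count} gives the following values.
\[
\begin{array}{l|r|r|r|r}
\text{tree} & d & t & b & p \\ \hline
A := [\leaf, \leaf, \leaf] & 3 & 13 & 3 & 1 \\
B := [\leaf, \leaf, \leaf, \leaf] & 4 & 27 & 4 & 11 \\
C := [A, \leaf, \leaf] & 5 & 59 & 13 & 7 \\
D := [A, \leaf, \leaf, \leaf] & 6 & 117 & 16 & 53
\end{array}
\]
By cor.~\ref{leafcor} the trees $A$, $B$, $C$ reproduce the bound $e(d) \leq c_d$ of \cite{CPS23}, with $c_d$ as in (\ref{cd}).
The trees obtained in this way do not branch: every node has at most one child that is not a leaf.}
\label{small}
\end{example}

\begin{theorem}
For every integer $r \geq 0$ we have
\[e(8 + 3r) \leq 521 \cdot 9^r, \qquad e(9 + 3r) \leq 1033 \cdot 9^r, \qquad e(13 + 3r) \leq 19129 \cdot 9^r.\]
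In particular $e(d) < c_d$ for $d = 8, 9$ and for all $d \geq 11$.
\label{low}
\end{theorem}

\begin{proof}
The trees $[A,B,\leaf]$, $[B,B,\leaf]$ and $[D,D,\leaf]$ have $8$, $9$ and $13$ leaves. By (\ref{two}) and example \ref{small},
\begin{align*}
t([A,B,\leaf]) &= \tfrac{1}{2} (3 \cdot 13 \cdot 27 - 1 \cdot 11) = 521,\\
t([B,B,\leaf]) &= \tfrac{1}{2} (3 \cdot 27^2 - 11^2) = 1033,\\
t([D,D,\leaf]) &= \tfrac{1}{2} (3 \cdot 117^2 - 53^2) = 19129.
\end{align*}
Now apply the last statement of cor.~\ref{leafcor} $r$ times. For the comparison note that $c_8 = 531$,
$c_9 = 1053$ and $c_{13} = 19683$.
\end{proof}

\section{An upper bound on the growth rate}

Theorem \ref{low} improves on $c_d$ by a constant factor only. To gain an exponential factor we branch at a positive
proportion of the nodes.

\begin{theorem}
We have $\lambda < 2.06$. In particular $e(d) \leq 2.06^d$ for all sufficiently large $d$, and $e(d)/c_d$ tends to zero
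exponentially.
\label{main}
\end{theorem}

For the proof we put $s(T) := b(T)/t(T)$ and
\[f(s) := 1 + 4s - 8s^2, \qquad g(s) := \frac{s\,(2-3s)}{f(s)}.\]

\begin{lemma}
Let $T$ be a tree and $T' := [T,T,\leaf]$. Then
\[t(T') = t(T)^2\, f(s(T)), \qquad s(T') = g(s(T)).\]
The function $f$ is bounded above by $3/2$, and both $f$ and $g$ are increasing on $[0,\frac{1}{4}]$.
\label{double}
\end{lemma}

\begin{proof}
Write $a,b,t$ for the invariants of $T$. From (\ref{two}) and prop.~\ref{count}(1) we get
\[t(T') = \tfrac{1}{2} \bigl(3t^2 - (t-4b)^2\bigr) = t^2 + 4tb - 8b^2, \qquad b(T') = b^2 + 2ab = 2tb - 3b^2.\]
This proves the formulas. Moreover $f(s) = \frac{3}{2} - 8(s - \frac{1}{4})^2$ and
$g'(s) = 2(1-s)(1-2s)/f(s)^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
With $B = [\leaf,\leaf,\leaf,\leaf]$ we define
\[S_0 := [B,B,B,\leaf], \qquad S_{j+1} := [S_j, S_j, \leaf],\]
and write $d_j, t_j, s_j$ for $d(S_j), t(S_j), s(S_j)$. Since $d_0 = 13$ and $d_{j+1} = 2d_j + 1$, we have
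\[d_j + 1 = 14 \cdot 2^j.\]

As $a(B) = 19$ and $b(B) = 4$, equation (\ref{three}) and prop.~\ref{count}(1) give
\[t_0 = 27^3 = 19683, \qquad b(S_0) = 4^3 + 3 \cdot 19 \cdot 4^2 = 976.\]
Using the monotonicity in lemma \ref{double} we obtain successively
\[
\begin{array}{ll}
s_0 < 0.0496, & f(s_0) < 1.179,\\
s_1 < g(0.0496) < 0.078, \qquad & f(s_1) < 1.264,\\
s_2 < g(0.078) < 0.11, & f(s_2) < 1.344.
\end{array}
\]
Let $u_j := \frac{3}{2} t_j$. By lemma \ref{double},
\[u_3 = \tfrac{3}{2}\, t_0^8\, f(s_0)^4 f(s_1)^2 f(s_2) < 6.23 \cdot 19683^8.\]
On the other hand $2.06^{14} > 24782 > 1.259 \cdot 19683$ and $1.259^8 > 6.31$. Therefore
\[u_3 < 2.06^{112}.\]

Since $f \leq \frac{3}{2}$, lemma \ref{double} also gives $u_{j+1} \leq u_j^2$ for all $j$. For $j \geq 3$ we conclude that
\[e(d_j) \leq t_j \leq u_3^{2^{j-3}} = u_3^{(d_j+1)/112}.\]
Letting $j$ tend to infinity, lemma \ref{fekete} yields $\lambda \leq u_3^{1/112} < 2.06$.
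The remaining statements follow, because $c_d^{1/d}$ tends to $9^{1/3} > 2.08$.
\end{proof}

\section{A lower bound for trees}

We have not tried to optimise the constant $2.06$. The next result shows that other trees cannot improve it by much.

\begin{theorem}
Every tree $T$ with $d$ leaves satisfies
\[\card{\E(P_T)} \geq 3 \cdot 2^{d-1}.\]
\label{lower}
\end{theorem}

The proof is an induction that keeps track of the pair $2^{-d(T)}(a(T),b(T))$. Consider the points
\[u := (\tfrac{1}{2}, \tfrac{1}{2}), \qquad m := (\tfrac{19}{16}, \tfrac{1}{4}), \qquad z := (2,0),\]
and the convex set $K := \conv(u,m,z) + \R^2_{\geq 0}$. It consists of all $(\alpha,\beta)$ with
\begin{equation}
\alpha \geq \tfrac{1}{2}, \qquad \beta \geq 0, \qquad 4\alpha + 11\beta \geq \tfrac{15}{2}, \qquad 4\alpha + 13\beta \geq 8.
\label{K}
\end{equation}
For $x = (\alpha,\beta)$ let $F_x := \beta X^{-1} + \alpha + \beta X$. For $k \geq 1$ let $\Phi(x_0, \ldots, x_k)$ be the
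pair formed by the coefficients of $X^0$ and $X^k$ in $F_{x_0} \cdots F_{x_k}$.

\begin{lemma}
If $x_0, \ldots, x_k \in K$, then $\Phi(x_0, \ldots, x_k) \in K$.
\label{closed}
\end{lemma}

\begin{proof}
The map $\Phi$ is symmetric and multilinear, with non-negative coefficients. So we may assume that its arguments are
$i$ copies of $u$, $j$ copies of $m$ and $l$ copies of $z$, where $i+j+l = k+1 \geq 2$. Let $(\alpha,\beta)$ be its value.
Then $\alpha = 2^l\, G(i,j)$, where $G(i,j)$ is the constant coefficient of $F_u^i F_m^j$. If $\alpha \geq 2$, then
$(\alpha,\beta) \in K$ and there is nothing to prove.

We claim that
\begin{equation}
G(i,j+1) \geq G(i,j) \;\text{ for } i \geq 0, \qquad G(i+1,j) \geq G(i,j) \;\text{ for } i \geq 1.
\label{mono}
\end{equation}
The first inequality holds because $\frac{19}{16} \geq 1$. For the second one let $h_n$ and $\gamma_n$ be the coefficients of $X^n$ in
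$F_u^{i-1} F_m^j$ and $F_u^i F_m^j$. Then
\[2\gamma_1 = h_0 + h_1 + h_2 \geq \tfrac{1}{2}(h_0 + 2h_1) = \gamma_0,\]
so $G(i+1,j) = \frac{1}{2}(\gamma_0 + 2\gamma_1) \geq \gamma_0 = G(i,j)$.

We have $G(0,0) = 1$, $G(1,0) = \frac{1}{2}$ and $G(0,1) = \frac{19}{16}$. So (\ref{mono}) gives $G \geq \frac{1}{2}$ throughout.
Furthermore the values
\[G(6,0) = \tfrac{141}{64}, \;\; G(5,1) = \tfrac{1329}{512}, \;\; G(3,2) = \tfrac{4671}{2048}, \;\;
G(0,3) = \tfrac{8683}{4096}, \;\; G(1,3) = \tfrac{17731}{8192}\]
all exceed $2$. By (\ref{mono}) the pairs with $i + j \geq 2$ and $G(i,j) < 2$ are therefore among those in the following table.
Here $n := i + 4j$, and $a$ and $b$ are the coefficients of $X^0$ and $X^{i+j-1}$ in $2^n F_u^i F_m^j$. Thus $G(i,j) = a/2^n$.
\[
\begin{array}{c|r|r|r|r|r}
(i,j) & n & a & b & 4a + 11b & 4a + 13b \\ \hline
(2,0) & 2 & 3 & 2 & 34 & 38 \\
(3,0) & 3 & 7 & 3 & 61 & 67 \\
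(4,0) & 4 & 19 & 4 & 120 & 128 \\
(5,0) & 5 & 51 & 5 & 259 & 269 \\
(1,1) & 5 & 27 & 23 & 361 & 407 \\
(2,1) & 6 & 73 & 27 & 589 & 643 \\
(3,1) & 7 & 181 & 31 & 1065 & 1127 \\
(4,1) & 8 & 489 & 35 & 2341 & 2411 \\
(0,2) & 8 & 393 & 152 & 3244 & 3548 \\
(1,2) & 9 & 697 & 168 & 4636 & 4972 \\
(2,2) & 10 & 1819 & 184 & 9300 & 9668
\end{array}
\]
We distinguish three cases.

\begin{enumerate}
\item $l = 0$.

Here $(\alpha,\beta) = 2^{-n}(a,b)$. In every row the last two entries are at least $\frac{15}{2} \cdot 2^n$ and $8 \cdot 2^n$,
respectively. So (\ref{K}) holds.

\item $l = 1$.

We have $\alpha \geq 2$ unless $G(i,j) < 1$, i.e., unless $(i,j)$ is one of $(1,0)$, $(2,0)$, $(3,0)$, $(1,1)$.
Since $\beta = 2 \cdot 2^{-i} 4^{-j}$, the corresponding pairs $(\alpha,\beta)$ are
\[(1,1), \qquad (\tfrac{3}{2}, \tfrac{1}{2}), \qquad (\tfrac{7}{4}, \tfrac{1}{4}), \qquad (\tfrac{27}{16}, \tfrac{1}{4}).\]
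The first two lie in $u + \R^2_{\geq 0}$, and the last two lie in $m + \R^2_{\geq 0}$.

\item $l \geq 2$.

Then $\alpha \geq 4\, G(i,j) \geq 2$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
Put $x(T) := 2^{-d(T)}(a(T),b(T))$. Then $x(\leaf) = u$. The number of leaves is additive, so prop.~\ref{count}(1) gives
\[x([T_0, \ldots, T_k]) = \Phi(x(T_0), \ldots, x(T_k)).\]
By induction and lemma \ref{closed} we get $x(T) \in K$ for every tree $T$. The linear form $\alpha + 2\beta$ takes the values
$\frac{3}{2}$, $\frac{27}{16}$ and $2$ at $u$, $m$ and $z$, so it is at least $\frac{3}{2}$ on $K$. Hence
$t(T) \geq \frac{3}{2} \cdot 2^d$.
\end{proof}

The known values of $e(d)$ satisfy the same inequality. We therefore propose the following conjecture, for which we have no proof
beyond theorem \ref{lower}.

\begin{conjecture}
Every $d$-dimensional monotone polytope has at least $3 \cdot 2^{d-1}$ symmetric lattice points.
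\label{conj}
\end{conjecture}

Together with theorem \ref{main} it would give $2 \leq \lambda < 2.06$.

\end{document}
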